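\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Energy-critical SHNLW with rough data]
{Global well-posedness and scattering for the energy-critical stochastic Hartree wave equation with rough data}
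\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing energy-critical Hartree wave equation on $\R^d$, $d\ge5$, with additive noise and Wiener randomized data.
(i) We prove almost sure global well-posedness in $H^s\times H^{s-1}$ for all $d\geq 5$ and all $s\ge0$. This range of $s$ is optimal, and the noise may also lie below the energy space. Li, Tao, and Zhao (2023) treated $d=5$ and $s>\frac12$, with a smoother noise.
(ii) In the absence of noise we prove almost sure scattering for $s\ge\frac56$, with no symmetry, decay, or smallness assumption.

The main new tool is a two-time interaction Morawetz estimate, derived from the time-integrated stress tensor. It gives space-time bounds that are polynomial in the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stochastic Hartree nonlinear wave equation}

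Let $d\ge5$. This paper concerns the stochastic Hartree nonlinear wave equation (SHNLW)
\begin{equation}\label{SHNLW}
\Box u+\cN(u)=\phi\xi,\qquad \cN(u)=(V*u^2)u,\qquad V(x)=|x|^{-4},
\end{equation}
on $\R_+\times\R^d$. Here $\Box=\dt^2-\Delta$, the function $u$ is real, $\xi$ is space-time white noise, and the operator $\phi$ acts in the space variable. We write
\[
S_1(t)=\frac{\sin(t|\nabla|)}{|\nabla|},\qquad S(t)(u_0,u_1)=\cos(t|\nabla|)u_0+S_1(t)u_1,
\]
and denote the stochastic convolution by $\Psi(t)=\int_0^tS_1(t-t')\phi\,\xi(dt')$. For $\phi=0$ we call \eqref{SHNLW} HNLW. Its conserved energy
\[
E(\vec u)=\frac12\int_{\R^d}\big(|\dt u|^2+|\nabla u|^2\big)dx+\frac14\int_{\R^d}(V*u^2)u^2\,dx,\qquad \vec u=(u,\dt u),
\]
is invariant under the scaling of the equation. The critical space is thus $\dot\cH^1=\dot H^1\times L^2$, and $\cH^s=H^s\times H^{s-1}$ is supercritical for $s<1$.

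Miao, Zhang, and Zheng \cite{MZZ} proved by concentration compactness that finite energy solutions of HNLW are global and scatter. Building on this, and on the work \cite{P17,OP16,BLL} for power nonlinearities, Li, Tao, and Zhao \cite[Theorems 1.1 and 1.5]{LTZ} proved that \eqref{SHNLW} is almost surely globally well-posed in two cases:
\begin{itemize}
\item[(a)] $d\ge5$, data in $\dot\cH^1$, and $\phi$ in the Hilbert--Schmidt class $\HS(L^2;L^2)$;
\item[(b)] $d=5$, Wiener randomized data in $\cH^s$ with $s>\frac12$, and $\phi\in\HS(L^2;H^1)$.
\end{itemize}
They left open the cases $d\geq6$ and $s\le\frac12$ of (b), as well as almost sure scattering for HNLW. To our knowledge, (a) and (b) are the best available results for \eqref{SHNLW}.

Almost sure scattering has been studied for the energy-critical cubic wave equation on $\R^4$. Dodson, L\"uhrmann, and Mendelson \cite{DLM20,DLM19} proved it for the Wiener randomization of radial data. For non-radial data, Bringmann \cite{Br} ($s>\frac{11}{12}$) randomizes in physical space as well, and Spitz \cite{Sp} ($s>\frac56$) adds a further randomization in the angular variable. For the Hartree equation of Schr\"odinger type, see \cite{TZ,FYY}.

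\subsection{Main results}

Let $(u_0^\omega,u_1^\omega)$ be the Wiener randomization of a real pair $(u_0,u_1)$, independent of $\xi$; see Subsection \ref{SUB:W}. We impose the initial condition
\begin{equation}\label{data}
\vec u(0)=(w_0,w_1)+(u_0^\omega,u_1^\omega),\qquad (w_0,w_1)\in\dot\cH^1 .
\end{equation}
For a compact interval $I$, let $\cE(I)$ be the Banach space of real functions $v$ with $\vec v\in C(I;\dot\cH^1)$ and $\Box v\in L^1(I;L^2)$. A \emph{global solution} of \eqref{SHNLW}--\eqref{data} is a function $u=f+w$, where $f=S(t)(u_0^\omega,u_1^\omega)+\Psi$, such that $w\in\cE([0,T])$ for every $T>0$ and
\begin{equation}\label{weq}
\Box w+\cN(w+f)=0,\qquad \vec w(0)=(w_0,w_1).
\end{equation}
In our setting $f$ belongs almost surely to the space $X(I)=L^3(I;L^{\frac{6d}{3d-8}})$ used in \cite{LTZ}. Since $\cN$ maps $X(I)$ into $L^1(I;L^2)$, it is equivalent to ask that $w\in X([0,T])$.

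\medskip
\noindent{\bf Global well-posedness in all dimensions and down to $L^2$.}

\begin{theorem}\label{THM:1}
Let $d\ge5$, $(w_0,w_1)\in\dot\cH^1$, and $(u_0,u_1)\in\cH^0$. Let $\phi=\phi_1+\phi_2$, where
\begin{itemize}
\item $\phi_1\in\HS(L^2;H^{-\delta})$ for some $0\le\delta<\frac1{72}$;
\item $\phi_2=\chi\, m(D)$, with $\chi$ a real Schwartz function and $m$ a bounded, real, even function such that $\jb{\cdot}^{-1}m\in L^2$.
\end{itemize}
Then \eqref{SHNLW}--\eqref{data} almost surely has a unique global solution. If $w_N$ is the solution of \eqref{weq} with $f$ replaced by its frequency truncation $P_{\le N}f$, then almost surely $\vec w_N\to\vec w$ in $C([0,T];\dot\cH^1)$ for every $T$.
\end{theorem}

The theorem contains both (a) and (b). It removes the restrictions on $d$ and $s$ in (b), and it is false for $s<0$ (Remark \ref{RM:sharp}). It also improves (a), because the stochastic convolution may have infinite energy. In general $\phi_2$ belongs only to $\HS(L^2;H^{-1})$.

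\medskip
\noindent{\bf Almost sure scattering without symmetry.}

\begin{theorem}\label{THM:2}
Let $d\ge5$, $\phi=0$, $(w_0,w_1)\in\dot\cH^1$, and $(u_0,u_1)\in\cH^s$ with $s\ge\frac56$. Almost surely, the solution of \eqref{SHNLW}--\eqref{data} exists for all $t\in\R$, and there are $(w_0^\pm,w_1^\pm)\in\dot\cH^1$ such that
\[
\lim_{t\to\pm\infty}\big\|\nabla_{t,x}\big(u(t)-S(t)(u_0^\omega+w_0^\pm,u_1^\omega+w_1^\pm)\big)\big\|_{L^2}=0 .
\]
\end{theorem}

We know of no earlier almost sure scattering theorem for an energy-critical wave equation with large, non-radial, supercritical data under the Wiener randomization alone.

\medskip
\noindent{\bf An interaction Morawetz estimate.}
Both theorems rest on the following deterministic result.

\begin{theorem}\label{THM:3}
Let $d\ge5$ and $v\in\cE(I)$, and suppose that
\begin{equation}\label{K}
\|\vec v\|_{L^\infty_I\dot\cH^1}+\|\Box v+\cN(v)\|_{L^1_IL^2}\le K .
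\end{equation}
Then
\begin{equation}\label{IM}
\int_I\int_I\iint_{\R^d\times\R^d}\frac{|\nabla v(t,x)|^2\,|v(t',y)|^2}{|x-y|^4}\,dx\,dy\,dt\,dt'\le C_dK^4 .
\end{equation}
If $K\ge1$, then also $\|v\|_{X(I)}\le C_dK^3$. In particular, a solution of HNLW with energy $E$ satisfies $\|u\|_{X(\R)}\le C_d(1+E)^{3/2}$.
\end{theorem}

We do not use the result of \cite{MZZ}; Theorem \ref{THM:3} gives a new and quantitative proof of it. For comparison, the non-radial bounds of Tao \cite{Tao} and Dodson \cite{Dod} for the quintic wave equation on $\R^3$ are exponential.

Let us describe the proofs. The interaction Morawetz estimate for Schr\"odinger equations \cite{CKSTT} couples two copies of the solution at the same time. Here we first integrate the momentum identity in time. This gives a symmetric tensor on $\R^d$ whose divergence is bounded in $L^1$. Serre's compensated integrability \cite{Se1} shows that \emph{positive} tensors of this kind obey superlinear estimates, and this suggested our approach. The tensors attached to wave equations are not positive (see \cite[Section 4.1]{Se2}), and ours contains the indefinite term $-\frac14\Delta\int v^2dt$. We use two quadratic identities for the tensor. Each has one term of the wrong sign, and a linear combination of them is coercive when $d\geq5$.

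Since the resulting bounds are polynomial, we can split the random terms at a frequency $N$. The low frequencies have energy at most a small power of $N$, while the high frequencies are of size $N^{-c}$ in space-time norms. Such splittings go back to Bourgain \cite{Bo}. Shen, Soffer, and Wu \cite{SSW} combined them with interaction Morawetz estimates for Schr\"odinger equations with random data. To reach $s=0$ in Theorem \ref{THM:1} we also use the Gronwall argument of Burq and Tzvetkov \cite{BT14}. A pointwise Cauchy--Schwarz inequality makes it applicable to the Hartree nonlinearity (Lemma \ref{LEM:pot}).

\begin{remark}\label{RM:sharp}
Theorem \ref{THM:1} fails for every $s<0$, already for $\phi=0$ and standard Gaussian coefficients. Take $\widehat\chi\in C_c^\infty(\{|\eta|<1\})$ real and even with $\widehat\chi(0)\neq0$. Put $n_k=2^k\mathbf e_1$ and
\[
u_0=\chi\sum_{k\ge3}\cos(n_k\cdot x),\qquad u_1=|\nabla|u_0 .
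\]
Then $(u_0,u_1)\in\cH^s$ for all $s<0$. With $\psi$ as in Subsection \ref{SUB:W}, let $h_k=\psi(D-n_k)u_0$ and $z=S(t)(u_0^\omega,u_1^\omega)$. Fix $t$ and a ball $\mathcal O$. As $k\to\infty$, $|e^{it|\nabla|}h_k|$ tends uniformly to $\frac12|\psi(D)\chi(\cdot+t\mathbf e_1)|$, and $\psi(D)\chi$ is analytic and nonzero. So for a real orthonormal basis $\{\varphi_i\}\subset C_c^\infty(\mathcal O)$ of $L^2(\mathcal O)$,
\[
\E\sum_i\jb{z(t),\varphi_i}^2\gtrsim\sum_k\|e^{it|\nabla|}h_k\|_{L^2(\mathcal O)}^2=\infty .
\]
A finite sum $G$ of squares of centered jointly Gaussian variables satisfies $\E e^{-G}\le(1+2\E G)^{-1/2}$. The series therefore diverges almost surely. By Fubini's theorem, almost surely $z(t)\notin L^2(\mathcal O)$ for almost every $t$. Hence $\cN(z+w)$ is undefined for every $w\in C_t\dot H^1$. See \cite{OOPT} for a related obstruction to renormalization.
\end{remark}

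\begin{remark}
We do not claim that the exponents $\frac1{72}$ and $\frac56$ are optimal. In particular, we do not know whether the solutions scatter when $0\le s<\frac56$.
\end{remark}

Section \ref{SEC:2} collects function spaces and probabilistic estimates. Section \ref{SEC:3} contains the local theory and the proof of Theorem \ref{THM:3}. Theorems \ref{THM:1} and \ref{THM:2} are proved in Section \ref{SEC:4}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notation, function spaces, and preliminary results}

Implicit constants may depend on $d$ and on fixed exponents. They depend on the time interval only where we indicate it. We write $\jb{\cdot,\cdot}$ for the $L^2$ pairing, also of vector and matrix fields. The smooth Littlewood--Paley projections are $P_\lambda$, $P_{\le N}$, $P_{>N}$, and HLS stands for the Hardy--Littlewood--Sobolev inequality. Set
\[
r_*=\frac{2(d-1)}{d-3},\qquad B=\dot B^{1/r_*}_{r_*,2},\qquad B^*=\dot B^{-1/r_*}_{r_*',2}.
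\]
Applying the endpoint Strichartz estimates of Keel and Tao \cite{KT} to each dyadic piece and summing the squares gives the following.

\begin{lemma}\label{LEM:Str}
If $\Box v=G_1+G_2$ on $I\ni t_0$, then
\[
\|\vec v\|_{L^\infty_I\dot\cH^1}+\|v\|_{L^2_IB}\les\|\vec v(t_0)\|_{\dot\cH^1}+\|G_1\|_{L^1_IL^2}+\|\nabla G_2\|_{L^2_IB^*}.
\]
\end{lemma}

Since $B\subset L^{\frac{2d}{d-3}}$ and $\dot H^1\subset L^{\frac{2d}{d-2}}$, we also have
\begin{equation}\label{Xint}
\|v\|_{X(I)}\les\|v\|_{L^2_IB}^{2/3}\|v\|_{L^\infty_I\dot H^1}^{1/3}.
\end{equation}

We work with norms built from local masses. For $R\in2^\Z$, let $\cD_R$ be the family of dyadic cubes of side $R$. For $2\le q<\infty$, define
\[
\beta_R(f)=\frac1R\Big(\sum_{Q\in\cD_R}\|f\|_{L^2(Q)}^6\Big)^{1/6},\qquad
\|f\|_{Y_q(I)}=\Big(\sum_{R\in 2^{\Z}}\int_I\beta_R(f(t))^q\,\frac{dt}R\Big)^{1/q}.
\]
The $Y_q$ norms are $L^q$ norms of one function of $(R,t)$ with respect to one measure, so H\"older's inequality applies to them. Define $r_q$ by $\frac1q+\frac d{r_q}=\frac d2-1$, and note that $2<r_q\le5$.

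\begin{lemma}\label{LEM:Y}
\textup{(i)} We have
\[
\iint\frac{|f_1f_2|(x)\,|f_3f_4|(y)}{|x-y|^4}\,dx\,dy\les\|f_4\|_{L^2}\sum_R\frac1R\,\beta_R(f_1)\beta_R(f_2)\beta_R(f_3).
\]
Consequently, for $(p,q)=(3,3)$ and $(p,q)=(2,4)$,
\begin{equation}\label{diff}
\|\cN(v+f)-\cN(v)\|_{L^1_IL^2}\les\|f\|_{Y_p(I)}\big(\|v\|_{Y_q(I)}+\|f\|_{Y_q(I)}\big)^2 .
\end{equation}

\textup{(ii)} We have $\sum_R\beta_R(f)^2\les\|f\|_{\dot H^1}^2$ and $\sum_RR^{-1}\beta_R(f)^2\les\|f\|_B^2$. Consequently
\begin{equation}\label{StrY}
\|v\|_{Y_q(I)}\les\|\vec v(t_0)\|_{\dot\cH^1}+\|\Box v\|_{L^1_IL^2}.
\end{equation}

\textup{(iii)} If $2\le r_-<r_q<r_+$, then $\|f\|_{Y_q(I)}\les\|f\|_{L^q_I(L^{r_-}\cap L^{r_+})}$.
\end{lemma}

\begin{proof}
(i) Choosing $R$ with $R/2<|x-y|\le R$, we see that
\[
|x-y|^{-4}\les\sum_RR^{-4}\sum_{Q\in\cD_R}\mathbf 1_Q(x)\mathbf 1_{3Q}(y).
\]
The integral is therefore bounded by a constant times $\sum_RR^{-4}\sum_{Q\in\cD_R}\prod_{i=1}^4\|f_i\|_{L^2(3Q)}$. Now use H\"older's inequality in $Q$ with exponents $(6,6,6,2)$. Duality and H\"older's inequality in $(R,t)$ give \eqref{diff}.

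For (ii) and (iii), H\"older's inequality on each cube and $\ell^r\subset\ell^6$ give
\begin{equation}\label{betaLr}
\beta_R(f)\le R^{\frac d2-1-\frac dr}\|f\|_{L^r},\qquad 2\le r\le6 .
\end{equation}
In (iii) we may assume $r_+\le6$. We then use \eqref{betaLr} with $r_+$ for $R\le1$ and with $r_-$ for $R>1$.

For (ii), let $(r,\gamma,\kappa)$ be $(2,1,0)$ or $(r_*,\frac1{r_*},\frac12)$. In both cases $\kappa=\frac d2-1-\frac dr+\gamma$. Apply \eqref{betaLr} to $P_\lambda f$ with the exponents $r$ and $6$, using Bernstein's inequality for the latter. This yields
\[
R^{-\kappa}\beta_R(P_\lambda f)\les\min\big\{(\lambda R)^{-\gamma},(\lambda R)^{\frac d3-1-\kappa}\big\}\,\lambda^\gamma\|P_\lambda f\|_{L^r}.
\]
As $\frac d3-1>\frac12$, Young's inequality for sequences gives both bounds. With Lemma \ref{LEM:Str}, they control $\|v\|_{Y_2}$ and $\sup_{R,t}\beta_R(v(t))$, and \eqref{StrY} follows.
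\end{proof}

\subsection{On the stochastic convolution}

Let $\{e_k\}$ be a real orthonormal basis of $L^2$ and let $W$ be the cylindrical Wiener process associated with $\xi$. Then $\Psi(t)=\int_0^tS_1(t-t')\phi\,dW(t')$. If $\phi\in\HS(L^2;H^\sigma)$, it is standard (see \cite{DZ} and \cite[Lemma 2.4]{LTZ}) that $\vec\Psi$ has continuous paths in $\cH^{\sigma+1}$ and
\begin{equation}\label{Psi0}
\E\sup_{t\le T}\|\vec\Psi(t)\|_{\cH^{\sigma+1}}^2\les_T\|\phi\|_{\HS(L^2;H^\sigma)}^2 .
\end{equation}

\begin{lemma}\label{LEM:Psi}
\textup{(i)} Let $-\frac16<\sigma\le0$ and $\frac dr=\frac{d-3}2-\sigma$, so that $r_3<r\le5$. Then
\[
\big\|\|\Psi\|_{L^3([0,T];L^2\cap L^r)}\big\|_{L^{12}(\Omega)}\les_T\|\phi\|_{\HS(L^2;H^\sigma)} .
\]
In particular, the same bound holds for the $Y_3([0,T])$ and $X([0,T])$ norms.

\textup{(ii)} If $\phi=\phi_2$ is as in Theorem \ref{THM:1}, then $\Psi\in L^3([0,T];L^2\cap L^{12})$ almost surely.
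\end{lemma}

\begin{proof}
For $t\le T$, the variable $\Psi(t,x)$ is centered Gaussian with variance at most
\[
\varsigma(x)^2=\sum_k\int_0^T|S_1(t)\phi e_k(x)|^2dt .
\]
By Minkowski's inequality, the $L^{12}(\Omega)$ norm of $\|\Psi\|_{L^3([0,T];L^p)}$ is $\les T^{1/3}\|\varsigma\|_{L^p}$ for $2\le p\le12$.

(i) It suffices to show that $\|S_1(t)h\|_{L^p_xL^2_t([0,T])}\les_T\|h\|_{H^\sigma}$ for $p=2,r$. This is clear for $p=2$. For $P_{\le1}h$ it follows from Minkowski's and Bernstein's inequalities. For $P_{>1}h$ we use the classical square function estimate (cf.\ \cite{MSS}). Since $r>\frac{2(d+1)}{d-1}$, Plancherel's theorem in $t$, Minkowski's inequality, and the Stein--Tomas theorem give
\[
\|e^{\pm it|\nabla|}h\|_{L^r_xL^2_t}^2\les\int_0^\infty\Big\|\int_{|\eta|=\lambda}e^{ix\cdot\eta}\,\widehat h(\eta)\,dS(\eta)\Big\|_{L^r_x}^2d\lambda\les\|h\|^2_{\dot H^{\frac{d-1}2-\frac dr}} .
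\]
As $\frac{d-1}2-\frac dr=\sigma+1$, this proves (i).

(ii) We argue as in the periodic case \cite{BLL}. By Parseval's identity,
\[
\varsigma(x)^2=c\int_0^T\!\int_{\R^d}m(\eta)^2\,\big|S_1(t)(\chi e^{i\eta\cdot})(x)\big|^2d\eta\,dt .
\]
The Hausdorff--Young inequality gives $\|S_1(t)(\chi e^{i\eta\cdot})\|_{L^p}\les_{T,\chi}\jb\eta^{-1}$ for $p\ge2$. Hence $\|\varsigma\|_{L^p}\les_{T,\chi}\|\jb\cdot^{-1}m\|_{L^2}$.
\end{proof}

\subsection{Wiener randomization and probabilistic estimates}\label{SUB:W}

We use the randomization of \cite{LM,BOP}, under the same hypotheses as \cite{LTZ}. Fix a smooth, real, even function $\psi$, supported in $[-1,1]^d$, with $\sum_{n\in\Z^d}\psi(\cdot-n)=1$. Set
\[
u_j^\omega=\sum_{n\in\Z^d}g_{n,j}(\omega)\,\psi(D-n)u_j,\qquad j=0,1 .
\]
Here $g_{-n,j}=\overline{g_{n,j}}$. Apart from this constraint, the real and imaginary parts of the $g_{n,j}$ are independent, and each of them, say $g$, satisfies $\E e^{\gamma g}\le e^{c\gamma^2}$ for all $\gamma\in\R$ with a fixed $c$. We then have the Khintchine inequality \cite[Lemma 3.1]{BT08}
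\begin{equation}\label{Kh}
\Big\|\sum_ng_{n,j}c_n\Big\|_{L^{12}(\Omega)}\les\|c_n\|_{\ell^2}.
\end{equation}

\begin{lemma}\label{LEM:z}
Let $(u_0,u_1)\in\cH^s$ with $s\ge0$, and let $z=S(t)(u_0^\omega,u_1^\omega)$.

\textup{(i)} Almost surely, $(u_0^\omega,u_1^\omega)\in\cH^s$, $u_0^\omega\in L^{\frac{2d}{d-2}}$, and $z\in L^3([0,T];L^2\cap L^{12})$ for all $T$.

\textup{(ii)} For $q\in\{2,4\}$ and all sufficiently large $N$,
\[
\big\|\|P_{>N}z\|_{Y_q(\R)}\big\|_{L^{12}(\Omega)}\les\|P_{>N}(u_0,u_1)\|_{\cH^{1/q}} .
\]
\end{lemma}

\begin{proof}
By \eqref{Kh} and Minkowski's inequality, the $L^{12}(\Omega)$ norm of any mixed Lebesgue norm with exponents in $[2,12]$ is bounded by the $\ell^2_n$ sum of the norms of the unit-scale pieces. Part (i) then follows from Bernstein's inequality on unit cubes; see also \cite[Proposition 2.3]{P17}.

For (ii), let $\widehat h$ be supported in $n+[-1,1]^d$ with $|n|$ large. The kernel of $e^{\pm it|\nabla|}$, smoothly localized to this cube, is $O((1+|t|/|n|)^{-\frac{d-1}2})$ by \cite[(A.66)]{KlT}. After rescaling time by $|n|$, \cite[Theorem 1.2]{KT} gives
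\[
\|e^{\pm it|\nabla|}h\|_{L^q(\R;L^{r_-})}\les|n|^{1/q}\|h\|_{L^2},\qquad \frac12-\frac1{r_-}=\frac2{(d-1)q}.
\]
By Bernstein's inequality the same bound holds with $L^6$ in place of $L^{r_-}$. Since $q>\frac{d+1}{d-1}$, we have $r_-<r_q<6$, so Lemma \ref{LEM:Y}(iii) applies.
\end{proof}

\section{Local well-posedness and space-time bounds}\label{SEC:3}

\subsection{Local well-posedness of the perturbed HNLW}

Throughout this section $f$ is deterministic.

\begin{proposition}\label{PROP:LWP}
Let $(w_0,w_1)\in\dot\cH^1$, and let $f\in Y_3([0,T])$ for all $T$. Then \eqref{weq} has a unique maximal solution $w$ on an interval $[0,T^*)$, with $w\in\cE([0,T])$ for $T<T^*$. If $T^*<\infty$, then $\|w\|_{Y_3([0,T^*))}=\infty$. For $T<T^*$, the solution map with values in $\cE([0,T])$ is defined and continuous near $(w_0,w_1,f)$ in $\dot\cH^1\times Y_3([0,T])$.
\end{proposition}

\begin{proof}
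Let $\epsilon>0$ be a small constant. On a short interval $I$, both $f$ and the free evolution of the data have $Y_3(I)$ norm at most $\epsilon$. By \eqref{diff} and \eqref{StrY}, the Duhamel map is then a contraction on the ball of radius $2\epsilon$ in $Y_3(I)$, and its fixed point lies in $\cE(I)$.

Given a solution on $[0,T]$, split $[0,T]$ into finitely many intervals on which $\|w+f\|_{Y_3}\le\epsilon$. The same two estimates, applied to differences on successive intervals, give uniqueness and continuous dependence.

If $T^*$ and $\|w\|_{Y_3([0,T^*))}$ are both finite, then $\cN(w+f)\in L^1([0,T^*);L^2)$. Thus $\vec w$ has a limit in $\dot\cH^1$ at $T^*$ and can be continued, a contradiction.
\end{proof}

Approximating the Cauchy data and $\Box v$, and using finite speed of propagation for $\Box$, we see that smooth functions with compact support in $x$ are dense in $\cE(I)$. Moreover, $\cN:\cE(I)\to L^1_IL^2$ is continuous by Lemma \ref{LEM:Y}. So for $v\in\cE(I)$ and $F=\Box v+\cN(v)$ we have $\frac d{dt}E(\vec v)=\jb{F,\dt v}$, and hence
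\begin{equation}\label{en}
\sup_{t\in I}E(\vec v(t))^{1/2}\le E(\vec v(t_0))^{1/2}+\sqrt2\,\|F\|_{L^1_IL^2}.
\end{equation}

\subsection{The interaction Morawetz estimate}

\begin{proof}[Proof of \eqref{IM}]
By density and Fatou's lemma, we may assume that $v$ is smooth and compactly supported in $x$. Let $I=[t_0,t_1]$ and $F=\Box v+\cN(v)$. Repeated indices are summed, $\mathrm I$ is the identity matrix, and
\[
\nu=\frac x{|x|},\qquad\Pi=\mathrm I-\nu\otimes\nu .
\]
The homogeneous kernels in Steps 3--5, and those of their derivatives that we use, have degree at least $-4>-d$. These derivatives are therefore the same in the pointwise and in the distributional sense.

\medskip
\noindent{\bf Step 1:} The time-integrated stress tensor.

The equation gives
\begin{align*}
\dt(\dt v\,\nabla v)&=\dv(\nabla v\otimes\nabla v)+\tfrac12\nabla\big((\dt v)^2-|\nabla v|^2\big)-\tfrac12(V*v^2)\nabla v^2+F\nabla v,\\
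\dt(v\,\dt v)&=(\dt v)^2-|\nabla v|^2+\tfrac12\Delta v^2-(V*v^2)v^2+Fv .
\end{align*}
Eliminating $(\dt v)^2-|\nabla v|^2$, we get
\begin{equation}\label{mom}
\begin{split}
\dt(\dt v\,\nabla v)-F\nabla v&=\dv(\nabla v\otimes\nabla v)+\tfrac12v^2\,\nabla(V*v^2)\\
&\quad+\nabla\big(\tfrac12\dt(v\,\dt v)-\tfrac12Fv-\tfrac14\Delta v^2\big).
\end{split}
\end{equation}
As in the Irving--Kirkwood formula \cite{IK}, the nonlocal force is a divergence. At each time define
\[
\Sigma(x)=\int_0^1\!\int_{\R^d}\frac{y\otimes y}{|y|^6}\,v^2(x+(1-\theta)y)\,v^2(x-\theta y)\,dy\,d\theta .
\]
This matrix field is smooth, compactly supported, and positive semidefinite. For a test vector field $Z$, symmetrization and the fundamental theorem of calculus give
\[
\frac12\int v^2\,\nabla(V*v^2)\cdot Z\,dx=-\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^6}v^2(x)v^2(y)\,dx\,dy=-\jb{\Sigma,\nabla Z}.
\]
To justify the first equality, replace $V$ by $(\epsilon^2+|x|^2)^{-2}$ and let $\epsilon\to0$. Thus $\frac12v^2\nabla(V*v^2)=\dv\Sigma$.

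Now define the following smooth, compactly supported functions of $x$:
\begin{gather*}
\Gamma=\int_I(\nabla v\otimes\nabla v+\Sigma)\,dt,\qquad \rho=\int_Iv^2\,dt,\\
b=\frac12\big[v\,\dt v\big]_{t_0}^{t_1}-\frac12\int_IFv\,dt,\qquad h=\big[\dt v\,\nabla v\big]_{t_0}^{t_1}-\int_IF\,\nabla v\,dt .
\end{gather*}
Then $\Gamma\ge0$, and integrating \eqref{mom} over $I$ gives
\begin{equation}\label{div}
\dv\Theta=h,\qquad\text{where}\quad\Theta=\Gamma+\Lambda\,\mathrm I,\quad\Lambda=b-\tfrac14\Delta\rho .
\end{equation}
By \eqref{K}, every weight $U\ge0$ satisfies
\begin{equation}\label{Ub}
\int U|b|\,dx\les K\sup_{t\in I}\|Uv(t)\|_{L^2}.
\end{equation}
Using also the inequalities of Sobolev and Hardy, we obtain
\begin{equation}\label{hb}
\|h\|_{L^1}+\|b\|_{L^{\frac d{d-1}}}+\big\||x|^{-1}*|b|\big\|_{L^\infty}\les K^2 .
\end{equation}

\medskip
\noindent{\bf Step 2:} The classical Morawetz bounds (cf.\ \cite{Mo}).

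Fix $y\in\R^d$ and $R>0$, and let $a(x)=(R^2+|x-y|^2)^{1/2}$. Then $|\nabla a|\le1$, $0\le\Delta a\le d/|x-y|$, $\nabla^2a\ge R^2a^{-3}\,\mathrm I$, and
\[
-\Delta^2a=(d-1)(d-3)a^{-3}+6(d-3)R^2a^{-5}+15R^4a^{-7}.
\]
Pairing \eqref{div} with $\nabla a$ and using \eqref{hb}, we get
\[
\jb{\Gamma,\nabla^2a}-\tfrac14\jb{\rho,\Delta^2a}=-\jb{h,\nabla a}-\jb{b,\Delta a}\les K^2 .
\]
Both integrands on the left are nonnegative. We conclude that
\begin{equation}\label{M1}
\int_{|x-y|\le R}\tr\Gamma(x)\,dx\les K^2R\qquad\text{for all $y$ and $R$}.
\end{equation}
Letting $R\to0$ and using Fatou's lemma, we also get
\begin{equation}\label{M2}
\big\|(|x|^{-1}\Pi_{jk})*\Gamma_{jk}\big\|_{L^\infty}+\big\||x|^{-3}*\rho\big\|_{L^\infty}\les K^2 .
\end{equation}

\medskip
\noindent{\bf Step 3:} The terms containing $b$.

Let $\mu=\tr\Gamma$ and $U=|x|^{-2}*\mu$. By symmetry and a dyadic summation of \eqref{M1},
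\[
U(x)^2\le2\int\frac{\mu(y)}{|x-y|^2}\int_{|x-y'|\ge|x-y|}\frac{\mu(y')}{|x-y'|^2}\,dy'\,dy\les K^2\,(|\cdot|^{-3}*\mu)(x).
\]
Since $\dv(x/|x|^3)=(d-3)|x|^{-3}$, an integration by parts gives
\[
\|Uv\|_{L^2}^2\les K^2\int U|v||\nabla v|\,dx\le K^3\|Uv\|_{L^2}.
\]
Hence $\|Uv(t)\|_{L^2}\les K^3$ for all $t\in I$.

The weighted Hardy inequality $\int|x|^{-4}\varphi^2\les\int|x|^{-2}|\nabla\varphi|^2$ holds for $d\ge5$. Translating it and integrating in time shows that $V*\rho\les U$ pointwise. From \eqref{Ub}, HLS, and \eqref{hb} we now obtain
\begin{equation}\label{berr}
\jb{U,|b|}+\jb{V*\rho,|b|}+\jb{|x|^{-2}*|b|,|b|}\les K^4 .
\end{equation}

\medskip
\noindent{\bf Step 4:} The first quadratic identity.

Set
\[
A_1=\jb{\Gamma,(V\Pi)*\rho},\qquad A_2=\jb{\Gamma,(V\nu\otimes\nu)*\rho},\qquad A_3=(d-4)\jb{\nabla\rho,V*\nabla\rho}.
\]
All three are finite and nonnegative, the last because $\widehat V\geq0$. The left side of \eqref{IM} is at most $\jb{\tr\Gamma,V*\rho}=A_1+A_2$.

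From now on $a(x)=|x|$, with derivatives $a_j=\nu_j$ and $a_{jk}=|x|^{-1}\Pi_{jk}$. For a symmetric matrix field $M$, define
\begin{align*}
\cB(M)&=\jb{M_{jm},(a_{jm}a_{kl}-a_{jk}a_{lm})*M_{kl}}\\
&=\iint\frac{\tr(\Pi M(x))\tr(\Pi M(y))-\tr(\Pi M(x)\Pi M(y))}{|x-y|^2}\,dx\,dy,
\end{align*}
where $\Pi=\Pi(x-y)$ in the second line. Positive semidefinite matrices satisfy $\tr(M_1M_2)\le\tr M_1\tr M_2$. Applying this to $\Pi\Gamma(x)\Pi$ and $\Pi\Gamma(y)\Pi$ gives $\cB(\Gamma)\ge0$.

The kernel has a divergence structure:
\[
a_{jm}a_{kl}-a_{jk}a_{lm}=\partial_m(a_ja_{kl})+\partial_k(a_la_{jm})-\partial_m\partial_k(a_ja_l).
\]
Integrate by parts, using \eqref{div} and the oddness of $a_ja_{kl}$. We find
\[
\cB(\Theta)=-2\jb{h,G}+\jb{h_j,(a_ja_l)*h_l},\qquad G_j=(a_ja_{kl})*\Theta_{kl}.
\]
Here
\[
G_j=(a_ja_{kl})*\Gamma_{kl}+(d-1)\frac{x_j}{|x|^2}*b-\frac{d-1}4\Delta\Big(\frac{x_j}{|x|^2}\Big)*\rho .
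\]
Since $|a_j|\le1$ and $a_{kl}(x-y)\Gamma_{kl}(y)\ge0$, the bounds \eqref{M2} and \eqref{hb} give $\|G\|_{L^\infty}\les K^2$. Therefore
\begin{equation}\label{Bbd}
|\cB(\Theta)|\les K^4 .
\end{equation}

On the other hand, expanding $\Theta=\Gamma+\Lambda\mathrm I$ gives
\[
\cB(\Theta)=\cB(\Gamma)+(d-2)\Big[2\jb{\Gamma,(|x|^{-2}\Pi)*\Lambda}+(d-1)\jb{\Lambda,|x|^{-2}*\Lambda}\Big].
\]
We have $\Delta|x|^{-2}=-2(d-4)V$ and $\Delta(|x|^{-4}x\otimes x)=V\,(2\mathrm I-4(d-2)\nu\otimes\nu)$. It follows that
\[
-\Delta(|x|^{-2}\Pi)=2V\big((d-3)\Pi-(d-1)\nu\otimes\nu\big).
\]
Insert $\Lambda=b-\frac14\Delta\rho$. Every term containing $b$ is controlled by \eqref{berr}, so
\begin{align*}
2\jb{\Gamma,(|x|^{-2}\Pi)*\Lambda}&=(d-3)A_1-(d-1)A_2+O(K^4),\\
\jb{\Lambda,|x|^{-2}*\Lambda}&=\tfrac18A_3+O(K^4).
\end{align*}
With \eqref{Bbd} and $\cB(\Gamma)\ge0$, this yields
\begin{equation}\label{I1}
(d-3)A_1-(d-1)A_2+\frac{d-1}8A_3\le CK^4 .
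\end{equation}

\medskip
\noindent{\bf Step 5:} The second quadratic identity.

Pair \eqref{div} with $Z=\frac x{|x|^4}*\rho$. By \eqref{M2}, $\|Z\|_{L^\infty}\les K^2$, so $|\jb{\Theta,\nabla Z}|=|\jb{h,Z}|\les K^4$. The matrix $\nabla(x/|x|^4)=V(\Pi-3\nu\otimes\nu)$ has trace $(d-4)V$. Using \eqref{berr} once more, we get
\begin{equation}\label{I2}
A_1-3A_2+\tfrac14A_3=O(K^4).
\end{equation}
Subtracting $\frac{d-1}3$ times \eqref{I2} from \eqref{I1} gives
\[
\frac{2(d-4)}3A_1+\frac{d-1}{24}A_3\les K^4 .
\]
Both coefficients are positive, so $A_1,A_3\les K^4$. Then \eqref{I2} gives $A_2\les K^4$, and \eqref{IM} follows.
\end{proof}

\subsection{Polynomial space-time bounds}

\begin{proposition}\label{PROP:poly}
If $v\in\cE(I)$ satisfies \eqref{K} with $K\ge1$, then
\[
\|v\|_{Y_5(I)}\les K,\qquad\|v\|_{Y_4(I)}\les K^{3/2},\qquad\|v\|_{Y_3(I)}\les K^{7/3},\qquad\|v\|_{L^2_IB}\les K^4 .
\]
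\end{proposition}

\begin{proof}
For $Q\in\cD_R$, let $v_Q$ be the mean of $v$ over $Q$, and set
\[
o_Q(t)=R^{-1}\|v(t)-v_Q(t)\|_{L^2(Q)},\qquad m_Q=\int_Io_Q(t)^2\,\frac{dt}R .
\]
Clearly $m_Q\le R^{-3}\int_I\int_Qv^2$, while Poincar\'e's inequality gives $m_Q\les R^{-1}\int_I\int_Q|\nabla v|^2$. Multiply these bounds and sum over all dyadic cubes. The sum of $R^{-4}$ over the cubes containing both $x$ and $y$ is $O(|x-y|^{-4})$. Hence \eqref{IM} gives
\[
\sum_Qm_Q^2\les K^4 .
\]
The function $o_Q$ is Lipschitz with constant $K/R$. Differentiating $o_Q^3$, we get
\[
\sup_Io_Q^3\le o_Q(t_0)^3+3Km_Q .
\]
By Lemma \ref{LEM:Y}(ii), $\sum_Qo_Q(t_0)^6\le\sum_R\beta_R(v(t_0))^6\les K^6$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{o5}
\sum_R\sum_{Q\in\cD_R}\int_Io_Q^5\,\frac{dt}R\le\sum_Q\big(o_Q(t_0)^3+3Km_Q\big)m_Q\les K^5 .
\end{equation}

Next we recover $v$ from its oscillations. If $Q'\in\cD_{R'}$ is the parent of $Q$, then $|v_Q-v_{Q'}|\les(R')^{1-\frac d2}o_{Q'}$. Also $v_{Q'}\to0$ as $R'\to\infty$, because $v(t)\in L^{\frac{2d}{d-2}}$. Telescoping over the dyadic cubes $Q'\supseteq Q$, of side $R'$, gives
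\[
R^{-1}\|v\|_{L^2(Q)}\les\sum_{Q'\supseteq Q}(R/R')^{\frac d2-1}o_{Q'} .
\]
Each $Q'\in\cD_{R'}$ contains $(R'/R)^d$ cubes of $\cD_R$. Take the $\ell^6$ norm in $Q$ and use $\ell^5\subset\ell^6$ to obtain
\[
R^{-\frac15}\beta_R(v)\les\sum_{R'\ge R}(R/R')^{\frac d3-\frac65}\Big(\frac1{R'}\sum_{Q'\in\cD_{R'}}o_{Q'}^5\Big)^{1/5}.
\]
Since $\frac d3>\frac65$, Young's inequality and \eqref{o5} show that $\|v\|_{Y_5}\les K$.

Finally, $\nabla\cN(v)=(V*v^2)\nabla v+2v\,V*(v\nabla v)$. Apply Lemma \ref{LEM:Y}(i) with $f_4=\nabla v$, and then Lemma \ref{LEM:Y}(ii). For a test field $Z$ this gives
\[
|\jb{\nabla\cN(v),Z}|\les K\sum_R\frac1R\beta_R(v)^2\beta_R(Z)\les K\Big(\sum_R\frac1R\beta_R(v)^4\Big)^{1/2}\|Z\|_B .
\]
So $\|\nabla\cN(v)\|_{L^2_IB^*}\les K\|v\|_{Y_4}^2$. Lemma \ref{LEM:Str} with $G_2=-\cN(v)$ yields
\begin{equation}\label{Y2}
\|v\|_{Y_2}\les\|v\|_{L^2_IB}\les K\big(1+\|v\|_{Y_4}^2\big).
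\end{equation}
By H\"older's inequality,
\[
\|v\|_{Y_4}^6\le\|v\|_{Y_2}\|v\|_{Y_5}^5\les K^6\big(1+\|v\|_{Y_4}^2\big).
\]
These norms are finite by \eqref{StrY}, so $\|v\|_{Y_4}\les K^{3/2}$. The right side of \eqref{Y2} is then $O(K^4)$, and $\|v\|_{Y_3}^3\le\|v\|_{Y_2}\|v\|_{Y_4}^2\les K^7$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{THM:3}]
Proposition \ref{PROP:poly} and \eqref{Xint} give $\|v\|_{X(I)}\les K^{8/3}K^{1/3}=K^3$. A solution of HNLW with energy $E$ satisfies \eqref{K} with $K=1+\sqrt{2E}$ on every compact subinterval of its lifespan. It is global by Propositions \ref{PROP:LWP} and \ref{PROP:poly}, and the bound on $\R$ follows.
\end{proof}

The next statement takes the place of the long-time perturbation lemma in \cite{LTZ}.

\begin{proposition}\label{PROP:cond}
Let $f\in Y_3(I)$, and let $w\in\cE(I)$ solve $\Box w+\cN(w+f)=0$. If $K\geq1$ and $\|\vec w\|_{L^\infty_I\dot\cH^1}\le K$, then
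\[
\|w\|_{Y_3(I)}\les K^6\big(1+\|f\|_{Y_3(I)}\big).
\]
In particular, if $T^*<\infty$ in Proposition \ref{PROP:LWP}, then $\vec w$ is unbounded in $\dot\cH^1$ on $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $\epsilon=cK^{-11/3}$ with $c>0$ small. Split $I$ into $J\le1+\epsilon^{-3}\|f\|_{Y_3(I)}^3$ intervals $I_j=[t_j,t_{j+1}]$ with $\|f\|_{Y_3(I_j)}\le\epsilon$. Put $F=\cN(w)-\cN(w+f)$.

Suppose that $t\in I_j$ and $\|F\|_{L^1([t_j,t];L^2)}\le K$. Proposition \ref{PROP:poly} gives $\|w\|_{Y_3([t_j,t])}\les K^{7/3}$. By \eqref{diff},
\[
\|F\|_{L^1([t_j,t];L^2)}\le C\epsilon K^{14/3}\le K/2 .
\]
By continuity in $t$, these bounds hold up to $t=t_{j+1}$. Summing over $j$ gives $\|w\|_{Y_3(I)}^3\les JK^7\les K^{18}(1+\|f\|_{Y_3(I)}^3)$.
\end{proof}

\section{Almost sure global well-posedness and scattering}\label{SEC:4}

\subsection{Energy bound with random initial data}

The following estimate involves no derivative of $z$ and is linear in $E(\vec v)^{1/2}$. It removes the need for the integration by parts in time that leads to $d=5$ and $s>\frac12$ in \cite{LTZ}.

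\begin{lemma}\label{LEM:pot}
For $\vec v\in\dot\cH^1$ and $z\in L^2\cap L^{12}$,
\[
\|\cN(v+z)-\cN(v)\|_{L^2}\les\big(1+\|z\|_{L^2\cap L^{12}}^3\big)\big(1+E(\vec v)\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $E=E(\vec v)$ and $\zeta=\|z\|_{L^2\cap L^{12}}$. Convolution with $V$ is a multiple of $|\nabla|^{4-d}$. By Sobolev's inequality,
\[
\|V*v^2\|_{L^{d/2}}^2\les\|V*v^2\|_{\dot H^{\frac{d-4}2}}^2=c\int(V*v^2)v^2\,dx\les E .
\]
Since $V\in L^{6/5}+L^\infty$, we have $\|V*z^2\|_{L^\infty}\les\zeta^2$. By HLS, $\|V*z^2\|_{L^d}\les\|z\|^2_{L^{2d/(d-3)}}\les\zeta^2$. Because $V\ge0$, the Cauchy--Schwarz inequality gives the pointwise bound
\[
|V*(vz)|^2\le(V*v^2)(V*z^2).
\]
The five terms of $\cN(v+z)-\cN(v)$ are then estimated as follows:
\begin{align*}
\|(V*v^2)z\|_{L^2}&\le\|V*v^2\|_{L^{d/2}}\|z\|_{L^{\frac{2d}{d-4}}}\les E^{1/2}\zeta,\\
\|(V*(vz))v\|_{L^2}&\le\|V*z^2\|_{L^\infty}^{1/2}\Big(\int(V*v^2)v^2\,dx\Big)^{1/2}\les E^{1/2}\zeta,\\
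\|(V*z^2)v\|_{L^2}&\le\|V*z^2\|_{L^d}\|v\|_{L^{\frac{2d}{d-2}}}\les E^{1/2}\zeta^2,\\
\|(V*(vz))z\|_{L^2}&\le\|V*v^2\|_{L^{d/2}}^{1/2}\|V*z^2\|_{L^\infty}^{1/2}\|z\|_{L^{\frac{2d}{d-2}}}\les E^{1/4}\zeta^2,\\
\|(V*z^2)z\|_{L^2}&\les\zeta^3 .
\end{align*}
In the first line we used $\frac{2d}{d-4}\le10$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}}

We use the augmented filtration generated by the $g_{n,j}$, which are known at time $0$, and by $W$. Let $\Psi_i$ be the stochastic convolution associated with $\phi_i$, and write
\[
f=z+\Psi_1,\qquad z=S(t)(u_0^\omega,u_1^\omega)+\Psi_2 .
\]
By Lemmas \ref{LEM:Psi} and \ref{LEM:z}, there is $r>r_3$ such that almost surely, for every $T$,
\begin{equation}\label{freg}
z\in L^3([0,T];L^2\cap L^{12}),\qquad f\in L^3([0,T];L^2\cap L^r)\subset Y_3([0,T])\cap X([0,T]).
\end{equation}
Let $w$ be the maximal solution of \eqref{weq} and let $u=f+w$. By the continuous dependence in Proposition \ref{PROP:LWP}, $w$ is adapted and $T^*$ is a stopping time. Fix $T>0$. We show that $\PP(T^*\le T)=0$.

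\medskip
\noindent{\bf Step 1:} Splitting the noise.

Fix $\kappa$ with $\delta<\kappa<\frac1{72}$. For large dyadic $N$, put
\[
K=N^\kappa,\qquad v=w+P_{\le N}\Psi_1,\qquad \tau_N=T\wedge\inf\{t<T^*:E(\vec v(t))\ge K^2\},
\]
with $\inf\emptyset=\infty$. We assume that $K^2>E(w_0,w_1)$. If $T^*<\infty$, then $E(\vec v)$ is unbounded on $[0,T^*)$ by Proposition \ref{PROP:cond}. Thus $\tau_N<T^*$ almost surely, and
\begin{equation}\label{red}
\PP(T^*\le T)\le\PP\big(E(\vec v(\tau_N))=K^2\big).
\end{equation}

The function $v$ solves $\Box v+\cN(v)=F_1+F_2+P_{\le N}\phi_1\xi$, where
\[
F_1=\cN(v)-\cN(v+z),\qquad F_2=\cN(u-P_{>N}\Psi_1)-\cN(u).
\]
As in \cite{BLL,LTZ}, we apply It\^o's formula to the energy. For $t\le\tau_N$,
\begin{equation}\label{Ito}
E(\vec v(t))=E(w_0,w_1)+\int_0^t\jb{F_1+F_2,\dt v}\,dt'+\frac t2\|P_{\le N}\phi_1\|_{\HS(L^2;L^2)}^2+M(t),
\end{equation}
where $M(t)=\int_0^t\jb{\dt v,P_{\le N}\phi_1\,dW}$.

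To justify \eqref{Ito}, note that the free wave group is unitary on $\dot\cH^1$. Applying its inverse to $\vec v$ gives an It\^o process in $\dot\cH^1$, whose drift is pathwise integrable on $[0,\tau_N]$. It\^o's formula for the squared norm then handles the quadratic part of $E$. The potential energy has pathwise derivative $\jb{\cN(v),\dt v}$. This follows by mollifying in $x$, since $\vec v\in C_t\dot\cH^1$, $v\in X$, and $\cN:X\to L^1_tL^2$ is continuous by HLS.

\medskip
\noindent{\bf Step 2:} The contribution of $\phi_1$.

We claim that
\begin{equation}\label{epsN}
\epsilon_N:=K^{-2}\Big(T\|P_{\le N}\phi_1\|_{\HS(L^2;L^2)}^2+\sup_{t\le\tau_N}|M(t)|+\int_0^{\tau_N}|\jb{F_2,\dt v}|\,dt\Big)\longrightarrow0
\end{equation}
in probability. In this step constants may depend on $T$ and $\phi_1$.

We have $\|P_{\le N}\phi_1\|_{\HS(L^2;L^2)}\les N^\delta=o(K)$. By Doob's inequality,
\[
\E\sup_{t\le\tau_N}|M(t)|^2\les K^2N^{2\delta}=o(K^4).
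\]
This handles the first two terms. For the third, Lemma \ref{LEM:Psi}(i) with $\sigma=-12\kappa>-\frac16$ gives
\begin{equation}\label{tail}
\E\|P_{>N}\Psi_1\|_{Y_3([0,T])}\les N^{\delta-12\kappa}=o(K^{-11}).
\end{equation}
By \eqref{Psi0} and \eqref{tail}, with probability tending to $1$ we have
\[
\sup_{t\le T}\|P_{\le N}\vec\Psi_1(t)\|_{\dot\cH^1}\le K,\qquad\|P_{>N}\Psi_1\|_{Y_3([0,T])}\le1 .
\]
On this event $\|\vec w\|_{\dot\cH^1}\les K$ on $[0,\tau_N]$. Proposition \ref{PROP:cond} then gives $\|u\|_{Y_3([0,\tau_N])}\les K^6(1+\|f\|_{Y_3([0,T])})$. By \eqref{diff},
\[
K^{-2}\int_0^{\tau_N}|\jb{F_2,\dt v}|\,dt\les K^{11}\|P_{>N}\Psi_1\|_{Y_3([0,T])}\big(1+\|f\|_{Y_3([0,T])}\big)^2 .
\]
The last factor is almost surely finite and does not depend on $N$. Together with \eqref{tail}, this proves \eqref{epsN}.

\medskip
\noindent{\bf Step 3:} Conclusion.

By Lemma \ref{LEM:pot}, $|\jb{F_1,\dt v}|\le\gamma(t)(1+E(\vec v))$, where $\gamma=C(1+\|z\|_{L^2\cap L^{12}}^3)$. The function $\gamma$ does not depend on $N$, and it lies in $L^1([0,T])$ almost surely by \eqref{freg}. Applying Gronwall's inequality pathwise to \eqref{Ito}, we get
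\[
K^{-2}E(\vec v(\tau_N))\le e^{\|\gamma\|_{L^1([0,T])}}\Big(\frac{1+E(w_0,w_1)}{K^2}+\epsilon_N\Big).
\]
The right side tends to $0$ in probability. By \eqref{red}, $\PP(T^*\le T)=0$. Since $T$ is arbitrary, $T^*=\infty$ almost surely.

Uniqueness is part of Proposition \ref{PROP:LWP}. By \eqref{freg}, $P_{\le N}f\to f$ in $Y_3([0,T])$ almost surely, so the same proposition gives $\vec w_N\to\vec w$. \qed

\subsection{Proof of Theorem \ref{THM:2}}

We may assume that $s=\frac56$. By time reversal it suffices to treat $t\ge0$. Let $z=S(t)(u_0^\omega,u_1^\omega)$, and let $u=z+w$ be the global solution from Theorem \ref{THM:1}. We have
\[
\|P_{>N}(u_0,u_1)\|_{\cH^{1/2}}\le N^{-1/3}\|P_{>N}(u_0,u_1)\|_{\cH^{5/6}}=o(N^{-1/3}).
\]
By Lemma \ref{LEM:z}(ii), there is a sequence of dyadic $N\to\infty$ along which, almost surely,
\begin{equation}\label{small}
N^{1/3}\|P_{>N}z\|_{Y_2(\R)}+\|P_{>N}z\|_{Y_4(\R)}\longrightarrow0 .
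\end{equation}
Fix $\omega$ for which $u$ is global and both \eqref{small} and Lemma \ref{LEM:z}(i) hold.

Let $v=w+P_{\le N}z$. Then $v\in\cE([0,T])$ for all $T$, and
\[
\Box v+\cN(v)=F,\qquad F=\cN(v)-\cN(v+P_{>N}z).
\]
By HLS, the potential energy of $v(0)$ is at most $C\|v(0)\|_{L^{2d/(d-2)}}^4$. This is bounded uniformly in $N$, because $u_0^\omega\in L^{\frac{2d}{d-2}}$. The quadratic part of the energy is $O(N^{1/3})$. So there is $C_\omega\geq1$, independent of $N$, such that
\[
E(\vec v(0))^{1/2}\le K:=C_\omega N^{1/6}.
\]

Suppose that $\|F\|_{L^1([0,T];L^2)}\le K$ for some $T$. By \eqref{en}, $v$ satisfies \eqref{K} on $[0,T]$ with $CK$ in place of $K$. Proposition \ref{PROP:poly} gives $\|v\|_{Y_4([0,T])}^2\les K^3$. By \eqref{diff},
\[
\|F\|_{L^1([0,T];L^2)}\le C\|P_{>N}z\|_{Y_2(\R)}\big(K^3+\|P_{>N}z\|_{Y_4(\R)}^2\big).
\]
Since $K^2=C_\omega^2N^{1/3}$, \eqref{small} allows us to fix $N$, independently of $T$, so that the right side is at most $K/2$. By continuity in $T$, we conclude that $\|F\|_{L^1(\R_+;L^2)}\le K$.

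Proposition \ref{PROP:poly} now gives $\|v\|_{Y_3(\R_+)}\les K^{7/3}$. Hence $\cN(u)=\cN(v)-F$ belongs to $L^1(\R_+;L^2)$. The integral in
\[
(w_0^+,w_1^+)=(w_0,w_1)+\int_0^\infty\big(S_1(t)\cN(u(t)),\,-\cos(t|\nabla|)\cN(u(t))\big)\,dt
\]
therefore converges in $\dot\cH^1$. By Duhamel's formula,
\[
\big\|\nabla_{t,x}\big(w(t)-S(t)(w_0^+,w_1^+)\big)\big\|_{L^2}\les\|\cN(u)\|_{L^1([t,\infty);L^2)}\longrightarrow0
\]
as $t\to\infty$. \qed

\end{document}
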